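\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Does a regular bulk allow flat galactic rotation curves on the brane?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Weyl fluid of the Randall--Sundrum model can reproduce galactic rotation curves if only the equations on the brane are imposed. We study the full nonlinear five-dimensional equations for a static, spherically symmetric galaxy. The bulk is assumed to be complete and of bounded curvature. It may contain any number of horizons, of any temperature, and neither analyticity nor an asymptotic form is required. We prove that two components of the Weyl tensor are nonnegative throughout the bulk if they are nonnegative on the brane. The latter condition holds when the dark radiation is nonnegative and the baryonic density decreases outwards. As a consequence, the dark pressure outside the galaxy cannot be positive, up to a remainder that is negligible on scales much larger than the anti-de Sitter radius. The Schwarzschild--anti-de Sitter bulk gives equality. The Weyl contribution to the squared angular velocity of circular orbits therefore cannot decrease outwards, and a rotation curve can tend to a nonzero constant only if that constant is at least $1/\sqrt2$ times the speed of light. Under these assumptions the conformally symmetric halos of Mak and Harko, and the later Weyl fluid halos with flat rotation curves, have no regular static bulk.
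\end{abstract}

\maketitle

\section{Introduction}

Far outside the luminous part of a spiral galaxy, hydrogen clouds orbit with a nearly constant tangential velocity $v_{tg}$, of the order of $200$ km/s \cite{BT}. In general relativity this requires a halo of unseen matter whose mass grows linearly with the radius. It is natural to ask whether a change in the law of gravity could have the same effect.

The model of Randall and Sundrum \cite{RS} offers a candidate. Matter lives on a brane in a five-dimensional bulk with anti-de Sitter (AdS) radius $\ell$. The effective Einstein equations contain a projection $E_{\mu\nu}$ of the bulk Weyl tensor \cite{SMS}, which acts as a trace-free fluid. In the static, spherically symmetric case this Weyl fluid is described by the dark radiation $U$ and the dark pressure $P$. The equations on the brane leave one function free.

Mak and Harko \cite{MH} fixed this function by a conformal symmetry. They solved the equations exactly and found rotation curves that tend to a constant of the observed size. Later work prescribed the rotation curve or an equation of state \cite{PBK,HC,BH,Rah}. Gergely et al.\ \cite{Ger} fitted eighteen galaxies in this way, and Wong et al.\ \cite{Wong} compared the model with lensing data.

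None of these constructions supplies a global bulk. Wong et al.\ obtain one near the brane from the Cauchy--Kowalewski theorem, and note that its behavior farther away is not controlled. The limitations of such local embeddings are discussed in \cite{And}. Regular bulks for stars are known in linearized theory \cite{GT} and numerically \cite{Wis}, but they are required to approach the Randall--Sundrum vacuum, which a Weyl halo need not do. Bulk geometry is also known to restrict the energy density at a conformal boundary \cite{GW,FHW}. The pointwise bound of Galloway and Woolgar \cite{GW}, however, excludes horizons or limits their surface gravity. For our problem horizons must be allowed, since a bulk black hole is the standard source of positive dark radiation \cite{Gub}.

In this paper we show that regularity of the bulk restricts the \emph{anisotropy} of the Weyl fluid, whatever horizons are present. On scales large compared with $\ell$ we obtain
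\begin{equation}
P\le 0 , \label{main}
\end{equation}
with an error estimate stated in Theorem 2. No bound on the size of $U$ is imposed. A flat galactic rotation curve needs $P\simeq U>0$. Thus the question raised in \cite{MH} has a negative answer for a regular, static vacuum bulk.

The main step is a pinching estimate for the five-dimensional Weyl tensor. The idea of applying the maximum principle to a ratio of curvature components is due to Hamilton \cite{Ham}. Our Eq.~(\ref{lapw}) is an analogue, for the area radius, of the identity for the lapse used in \cite{Shen,Wang,GW}. We handle infinity by the methods of Calabi, Omori and Yau \cite{Cal,OY}. To our knowledge the pinching estimate and the inequality (\ref{main}) are new.

Section II contains the field equations and the assumptions. The bulk estimate is proved in Section III. In Section IV we derive the bound on the dark pressure and apply it to circular orbits. Section V discusses the results, and the Appendix contains an algebraic step of the proof.

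\section{The field equations for a static, spherically symmetric brane and its bulk}

We use units in which $\ell$ and the speed of light equal one. The bulk is $Z_2$ symmetric and satisfies $R_{IJ}=-4g_{IJ}$. The brane tension $\lambda_b>0$ is tuned so that the four-dimensional cosmological constant vanishes, which gives $1/\lambda_b=4\pi G/3$. On one side of the brane
\begin{equation}
ds^2=-N^2dt^2+h+S^2d\Omega^2 ,
\end{equation}
where $h$ is a two-dimensional Riemannian metric and $N$, $S$ are functions on the same surface. Let $M$ be the slice $t=$ const. The set $S=0$, where $M$ is smooth, is the axis.

We call the bulk \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] $M$ is a connected, complete Riemannian manifold with boundary. The boundary consists of the brane and possibly of horizons, disjoint from the brane. Across a horizon $M$ doubles smoothly, with $N$ odd. Elsewhere $N>0$.
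\item[(R2)] The curvature tensor of $M$ and each of its covariant derivatives are bounded.
\end{itemize}
Degenerate horizons, such as the Poincar\'e horizon, lie at infinite distance in $M$ and are allowed.

Define
\begin{equation}
A=\nabla\ln N,\quad B=\nabla\ln S,\quad b=|B|,\quad \kappa=S^{-2},\quad
w=1+\kappa-b^2,\quad v=A\cdot B-1,\quad D=w-v .
\end{equation}
The five-dimensional sectional curvatures of the $\theta\phi$ and $t\theta$ planes are $w-1$ and $-v-1$. Hence $w$ and $D$ are components of the Weyl tensor. The Einstein equations are equivalent to
\begin{equation}
\nabla B=\sigma+\left(1+\tfrac12D\right)h-B\otimes B,\qquad
\nabla A=-2\sigma+(1-v)h-A\otimes A,\qquad {\cal K}+1=2D-w . \label{ein}
\end{equation}
Here ${\cal K}$ is the Gauss curvature of $h$, and $\sigma$ is symmetric and trace-free, with eigenvalues $\pm s$, $s\geq0$. The quantities $w$, $D$, $\sigma$ determine the Weyl tensor. By (R2) they are bounded, together with their derivatives.

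Differentiating the definitions of $w$ and $D$ gives
\begin{eqnarray}
\nabla w&=&-2\sigma B-(2w+D)B, \label{dw}\\
\nabla D&=&-\sigma A-3DB+\left(w-\tfrac32D\right)A. \label{dD}
\end{eqnarray}
The identity ${\rm div}\,\nabla^2S=\nabla\Delta_hS+{\cal K}\nabla S$ becomes
\begin{equation}
{\rm div}\,\sigma=-\sigma\left(B+\tfrac12A\right)-vB+\tfrac12\left(w-\tfrac32D\right)A .
\end{equation}
With its help the divergences of Eqs.~(\ref{dw}) and (\ref{dD}) are
\begin{eqnarray*}
\Delta_hw+2B\cdot\nabla w&=&4\sigma(B,B)+2\sigma(A,B)-4s^2+(2w+D)(2b^2-D-2)-(2w-3D)A\cdot B,\\
\Delta_hD+\left(3B+\tfrac32A\right)\cdot\nabla D&=&\tfrac32\sigma(A,A)-\sigma(A,B)+4s^2-(w+2D)A\cdot B-\tfrac32\left(w-\tfrac32D\right)|A|^2\\
&&-3D(D+2-b^2)+(2w-3D)(1-v).
\end{eqnarray*}
We eliminate $\sigma A$ and $\sigma B$ by Eqs.~(\ref{dw}) and (\ref{dD}), and introduce the five-dimensional Laplacian $\Delta=\Delta_h+(A+2B)\cdot\nabla$. The result is
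\begin{eqnarray}
\Delta w+2B\cdot\nabla w+8w&=&-Q,\qquad Q=4s^2+4w^2-4wD+3D^2\ge0, \label{lapw}\\
\Delta D+2A\cdot\nabla D+8D&=&6\kappa D+4s^2-(2w+D)^2 . \label{lapD}
\end{eqnarray}
We also have $\Delta\ln S=4+\kappa$.

On the brane we write $S=r$ and $ds^2=-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2$. Let $x$ be the proper radial distance, and denote $d/dx$ by a dot. Put $a=\dot N/N$ and $q=\dot r/r$. The velocity on a circular orbit is given by \cite{MH}
\begin{equation}
V\equiv v_{tg}^2=\frac r2\frac{d\nu}{dr}=\frac aq .
\end{equation}
Let $e_x$ be the radial unit vector and $e_n$ the unit normal pointing out of $M$. For a perfect fluid with density $\rho_B$ and pressure $p_B$, the junction conditions give the principal curvatures
\begin{equation}
K_t=1-\frac{2\rho_B+3p_B}{\lambda_b},\qquad K_s=1+\frac{\rho_B}{\lambda_b}
\end{equation}
in the time and space directions. Thus $A=ae_x+K_te_n$ and $B=qe_x+K_se_n$, and Eq.~(\ref{ein}) gives $\sigma(e_x,e_n)=\dot K_s$.

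We write $-E^\mu{}_\nu={\rm diag}(-\mu,p_r,p_t,p_t)$. In the notation of \cite{MH},
\[
\mu=3\alpha U,\qquad p_r=\alpha(U+2P),\qquad p_t=\alpha(U-P),
\]
with $\alpha$ a positive constant. In terms of the bulk curvature,
\begin{equation}
p_r=w-2D,\qquad p_t=\sigma(e_n,e_n)+\tfrac12D,\qquad \mu=p_r+2p_t .
\end{equation}
The tangential components of Eqs.~(\ref{dw}) and (\ref{dD}) give
\begin{eqnarray}
(r^3w)^{\displaystyle\cdot}&=&r^3\left(\mu q-2K_s\dot K_s\right),\qquad
(r^3D)^{\displaystyle\cdot}=r^3\left[(p_r+p_t)a-K_t\dot K_s\right], \label{tan}\\
(Nr^3p_r)^{\displaystyle\cdot}&=&Nr^3\left[\mu(q-a)-2(K_s-K_t)\dot K_s\right]. \label{tanp}
\end{eqnarray}
In vacuum their normal components are
\begin{equation}
\partial_nw+2w=-2p_t,\qquad \partial_nD+2D=p_r-p_t=3\alpha P . \label{nor}
\end{equation}

We make two assumptions about the galaxy.
\begin{itemize}
\item[(G1)] The brane slice is $\mathbb R^3$, with a regular center, $e^\lambda$ bounded and $0\le V\le1$. The matter is smooth and compactly supported, with $\rho_B\ge3p_B\ge0$.
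\item[(G2)] On the brane $w\ge0$ and $D\ge0$.
\end{itemize}
It follows that $K_s\ge1$, $K_t+3K_s\ge4$, and ${\rm const}\le\dot r\le1$.

Condition (G2) is mild. In a weak field Eqs.~(\ref{tan}) give $D=(4\pi G/3)(\bar\rho_B-\rho_B)$ and $w=(8\pi G/3)(\bar\rho-\rho_B)$. Here $\bar\rho_B$ and $\bar\rho$ are the mean baryonic and total densities inside $r$. There is also an exact criterion. Suppose that (G1) holds, $U\ge0$, $\dot\rho_B\le0$ and $K_t\ge0$. Integrating Eq.~(\ref{tanp}) from the center gives $p_r\ge0$. Then $p_r+p_t=(\mu+p_r)/2\ge0$, and Eqs.~(\ref{tan}) give (G2).

\section{Positivity of the Weyl curvature in a regular bulk}

We now show that (G2) extends from the brane to all of $M$. The letter $C$ denotes positive constants, which may change from line to line.

We first need a function that controls infinity. For $L\ge1$ put $R=\sqrt{L^2+x^2}$ and $f=\ln(R/L)$ on the brane, and define on $M$
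\begin{equation}
y_L=\min_{p\in{\rm brane}}\left[f(p)+{\rm dist}(p,\,\cdot\,)\right].
\end{equation}
By completeness, the sublevel sets of $y_L$ are compact. Consider a minimizing geodesic of length $l$ from $p$ to a point off the brane and off the axis. It does not touch the brane again, because the brane is strictly convex. It can meet a horizon only at its endpoint, and transversally, because horizons are totally geodesic.

The geodesic leaves $p$ at an angle $\omega$ to the inward normal, with $\sin\omega=\dot f$. Since $a\le q\le C/x$, at $p$ we have
\[
\Delta y_L=-(K_t+2K_s)\cos\omega-\frac{K_s}{\cos\omega}+(a+2q)\dot f+\frac{\ddot f}{\cos^2\omega}\le-4+\frac{C}{R^2}.
\]
The Raychaudhuri equation gives $d(\Delta y_L)/dl\le4-(\Delta y_L)^2/4$. Equation (\ref{ein}) gives $d(A\cdot\nabla y_L)/dl\le C-(A\cdot\nabla y_L)^2$. Therefore, with $R=R(p)$ and $C$ independent of $L$,
\begin{equation}
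\Delta y_L\le-4+Ce^{2l}/R^2,\qquad \Delta y_L\le C,\qquad A\cdot\nabla y_L\le C . \label{comp}
\end{equation}
Where $y_L$ is not smooth, we add a small multiple of $(x-x_p)^2$ to $f$ near $p$. This gives a smooth function that touches $y_L$ from above and obeys (\ref{comp}) with arbitrarily small error, which suffices for the maximum principle \cite{Cal}.

Let $\varphi$ be a bounded, continuous, spherically symmetric function, smooth off the axis and even across the horizons. Suppose that $\varphi\le0$ on the brane and the axis, and that $\sup\varphi>0$. For small $\epsilon'>0$ the function $\varphi-\epsilon'y_1$ attains a positive maximum. This maximum is not on a horizon, because on moving away from a horizon $y_1$ decreases to first order while $\varphi$ is stationary. Letting $\epsilon'\to0$, we obtain interior points along which
\begin{equation}
\varphi\to\sup\varphi,\qquad \nabla\varphi\to0,\qquad \Delta\varphi\le o(1),\qquad (\Delta+2A\cdot\nabla)\varphi\le o(1). \label{oy}
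\end{equation}
In what follows
\[
\chi=\frac{S}{\sqrt{1+S^2}},\qquad j=1-\chi^2,\qquad\mbox{so that}\qquad\nabla\chi=j\chi B .
\]

\emph{A bound on the growth of $S$.} Take $\varphi=-\chi^2w$, and suppose that $\sup\varphi>1$. Along the sequence (\ref{oy}) $\chi$ is bounded below, so $b$ is bounded. Also $b\ge1$, since $w<0$. Up to terms $o(1)$ we have $\nabla w=-2jwB$, and Eq.~(\ref{dw}) gives $4s^2=(2\chi^2w+D)^2$. Hence
\[
Q=4(1+\chi^4)w^2-4jwD+4D^2\ge(3+2\chi^2+3\chi^4)w^2\ge8\chi^2w^2 .
\]
To the same accuracy Eq.~(\ref{lapw}) gives
\[
\Delta\varphi=\chi^2\left(Q-8\chi^2|w|+2j\kappa|w|\right)\ge8\varphi(\varphi-1),
\]
which contradicts (\ref{oy}). Thus $|\nabla\,{\rm arcsinh}\,S|^2=1+\varphi\le2$. At the end of a minimizing geodesic we therefore have
\begin{equation}
S\le CRe^{\sqrt2\,l}. \label{grow}
\end{equation}

\emph{The sign of $w$.} Suppose that $w<0$ somewhere off the axis. Put $\beta=5/2$ and $\Phi=-Sw\,e^{-\beta y_L}$. Since $y_L$ is at most the distance from the galactic center, $\sup\Phi$ has a positive lower bound independent of $L$. On the other hand, (\ref{grow}) gives
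\begin{equation}
\Phi\le CR\,e^{(\sqrt2-\beta)l}(L/R)^\beta . \label{Phi}
\end{equation}
So $\Phi$ attains its maximum. As above, this happens off the brane, the axis and the horizons. Equation (\ref{lapw}) can be written as
\[
\Delta(Sw)+(4-\kappa-b^2)Sw=-SQ .
\]
At the maximum $b\ge1$ and $|\nabla\ln(-Sw)|=\beta$, so that
\[
\beta\,\Delta y_L\ge\Delta\ln(-Sw)\ge-3-\beta^2,\qquad\mbox{that is,}\qquad \Delta y_L\ge-3.7 .
\]
By (\ref{comp}) this forces $e^l\ge R/C$. Then (\ref{Phi}) and $R\ge L$ give $\sup\Phi\le CL^{1+\sqrt2-5/2}$, which tends to zero as $L\to\infty$. This contradiction shows that $w\ge0$.

\emph{The sign of $D$.} We first note that
\begin{equation}
|D|\le C\chi^2 . \label{axis}
\end{equation}
Indeed, $D=0$ on the axis by Eq.~(\ref{dD}), and $\nabla D=0$ there by symmetry. For small $S$ we have $|\nabla S|^2=1+S^2(1-w)\simeq1$. The flow line of $-\nabla S$ points into $M$ at the brane and is tangent to the horizons, so it reaches the axis within a length $2S$. The bound on the second derivatives of $D$ now gives (\ref{axis}).

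For $\zeta>0$ and $0<\epsilon\le1$, define
\begin{equation}
F=\frac{-D}{\chi\Psi(w)},\qquad \Psi(w)=(w+\epsilon)+\zeta(w+\epsilon)^{3/5}.
\end{equation}
This function is bounded, vanishes on the axis and is nonpositive on the brane. Suppose that $D<0$ somewhere. Then $\sup F>2F_0$, for some $F_0>0$ independent of $\epsilon$.

The reason for this choice of $F$ is that, at a critical point, Eqs.~(\ref{dw}) and (\ref{dD}) determine both $\sigma$ and $\nabla w$ algebraically. The Appendix uses this fact to prove the following statement. One can fix $\zeta$, and then $\epsilon$, so that on the set $F\ge F_0$, away from the horizons,
\begin{equation}
\frac{(\Delta+2A\cdot\nabla)F}{F}\ge c_0-C|\nabla F|\qquad\mbox{whenever }|\nabla F|\le1, \label{key}
\end{equation}
with $c_0>0$. This contradicts (\ref{oy}) for $\varphi=F$. We have proved the following result.

\medskip\noindent{\bf Theorem 1.} \emph{If (R1), (R2), (G1) and (G2) hold, then $w\ge0$ and $D\ge0$ everywhere in the bulk.}

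\section{The dark pressure and circular orbits on the brane}

By Eq.~(\ref{nor}), a positive dark pressure makes $S^2D$ decrease into the bulk. Since $D$ cannot become negative, Theorem 1 limits $P$.

\medskip\noindent{\bf Theorem 2.} \emph{Assume (R1), (R2), (G1) and (G2). For every $\eta>0$ there is a $\delta>0$, depending only on $\eta$ and the bounds in (R2), with the following property. Consider a vacuum interval $|x-x_0|\le1/\delta$ of the brane on which $r\ge1/\delta$ and, for some constant ${\cal R}>0$,
\begin{equation}
|w|+|D|+|p_t|+|\dot p_t|\le{\cal R}\le\delta .
\end{equation}
Then at $x_0$
\begin{equation}
3\alpha P=p_r-p_t\le\eta{\cal R}. \label{P}
\end{equation}}

Here ${\cal R}$ measures the local curvature of the brane. The hypotheses say that the radius and the curvature radius are large compared with $\ell$, and that $p_t$ does not vary on scales shorter than $\ell$.

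To prove the theorem it is enough to take any sequence of such configurations with $\delta\to0$ and common bounds in (R2), and to show that (\ref{P}) eventually holds along a subsequence. We shift $x$ so that $x_0=0$. On the interval, $0\le a\le q\le\delta$. The tangential components of Eq.~(\ref{ein}) show that $\dot a$ and $\dot q$ are $O(\delta)$. Equations (\ref{tan}) and (\ref{tanp}) then give
\begin{equation}
|\dot D|+|\ddot D|\le C\delta{\cal R}. \label{slow}
\end{equation}

\emph{The bulk near the brane.} Follow the normal geodesics from the interval, and pull the metric back to the form $h=dy^2+Y^2dx^2$. Rescale $N$ and $S$ to equal one at the origin, keeping the original value of $\kappa$. The functions $Y$, $N$, $S$ satisfy Jacobi equations in $y$ with bounded coefficients. Their logarithmic $y$-derivatives equal $-1$ at $y=0$, and so remain in $[-2,-1/2]$ up to a fixed depth $y_0$.

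Up to this depth the geodesics meet no horizon and no axis. They cannot return to the brane either. At such a point $B\cdot e_n\ge1$ and $b^2\le1+\kappa=1+o(1)$, so that $B=e_n+o(1)$. This is incompatible with $e_n\cdot\partial_y\ge0$ and $B\cdot\partial_y\le-1/2$.

By (R2) and the differentiated Jacobi equations, a subsequence converges on compact sets, with $Y$, $N$, $S$ converging in $C^1$ and the curvature in $C^2$. In the limit $w\ge0$ and $(\Delta+2B\cdot\nabla)w\le0$. By Eq.~(\ref{nor}), $w=\partial_yw=0$ at $y=0$. Hopf's boundary point lemma and the strong maximum principle \cite{GiT} imply $w\equiv0$. Equation (\ref{lapw}) then gives $Q=0$, so $D=\sigma=0$ and $Y=N=S=e^{-y}$. Repeating the argument from $y=y_0$ extends this convergence to any fixed depth.

\emph{A barrier for $D$.} On a fixed rectangle in the $(x,y)$ plane, $|A|$ and $|B|$ tend to one. Equation (\ref{dD}) gives $s=w+O(D+|\nabla D|)$. The right-hand side of Eq.~(\ref{lapD}) is therefore $o(1)(D+|\nabla D|)$, and $u=e^{-2y}D\ge0$ satisfies
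\begin{equation}
{\cal L}u\equiv u_{yy}-2u_y+Y^{-2}u_{xx}=o(1)\left(u+|\nabla u|\right). \label{lin}
\end{equation}
Choose $y_1$, $k$ and $x_1$ so that $\eta(e^{y_1}-1)=2$, $k=e^{-y_1}/4$ and $\eta kx_1^2=2$. On the rectangle $|x|\le x_1$, $0\le y\le y_1$, put
\begin{equation}
\psi=D(0)+\dot D(0)x-\eta{\cal R}\left(e^y-1+kx^2\right).
\end{equation}
For small $\delta$ we have $\psi\le0\le u$ on the top and the sides. On the brane $\psi\le u$, by (\ref{slow}). Moreover ${\cal L}\psi\ge\eta{\cal R}e^y/3$ and ${\cal L}e^y=-e^y$.

Suppose that $m_0=\max\,(\psi-u)e^{-y}$ is positive. Then $\psi-m_0e^y$ touches $u$ from below at an interior point. There ${\cal L}u\ge\eta{\cal R}/3+m_0$, while $u+|\nabla u|\le C({\cal R}+m_0)$. This contradicts Eq.~(\ref{lin}) for small $\delta$. Hence $u\ge\psi$, with equality at the origin, and so $u_y(0,0)\ge-\eta{\cal R}$. By Eq.~(\ref{nor}), $u_y(0,0)=p_t-p_r$. This proves Theorem 2.

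\medskip
We now apply the theorem to rotation curves. Put $Z=e^{-\lambda}$, and let a prime denote $d/d\ln r$. The vacuum equations on the brane are
\begin{equation}
r^2\mu=1-Z-Z',\qquad r^2p_r=Z(1+2V)-1,\qquad r^2p_t=Z(V'+V^2)+\tfrac12(1+V)Z' .
\end{equation}
The condition $\mu=p_r+2p_t$ becomes
\begin{equation}
(2+V)Z'=2-2Z\left(1+V+V^2+V'\right).
\end{equation}
Suppose that the rotation curve is asymptotically flat, in the sense that $V\to V_\infty>0$, $V'\to0$ and $V''$ is bounded. Then $Z\to(1+V_\infty+V_\infty^2)^{-1}$ and $Z'\to0$. Consequently
\begin{equation}
3\alpha r^2P\to\frac{V_\infty(1-2V_\infty)}{1+V_\infty+V_\infty^2}. \label{lim}
\end{equation}
For every $\eta$, Theorem 2 applies at large $r$ with ${\cal R}=C/r^2$ and $C$ independent of $\eta$. The limit (\ref{lim}) is therefore nonpositive.

\medskip\noindent{\bf Corollary.} \emph{Under (R1), (R2), (G1) and (G2), an asymptotically flat rotation curve has $v_{tg\infty}\ge1/\sqrt2$.}
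\medskip

In the solutions of \cite{MH}, $V$ is a function of the conformal factor, which obeys an autonomous equation in $\ln r$ and tends to a fixed point. The conditions on $V$ are thus satisfied, with $v_{tg\infty}\sim10^{-3}$.\footnote{The dark pressure is reported to be negative in \cite{MH}. Equation (\ref{lim}) shows that for these solutions it is positive at large $r$.} No completion of these exteriors by a galaxy obeying (G1) and (G2) has a regular static bulk. The same holds for the asymptotically flat rotation curves of \cite{HC,Ger,Wong}.

Truncating the halo does not help, because (\ref{P}) holds at each radius. In vacuum, $aq=w-D$ and Eq.~(\ref{tanp}) give the exact relations
\begin{equation}
e^{-\lambda}\frac{v_{tg}^2}{r^2}=D+p_r,\qquad
(N^4p_r)'=2N^4(1-V)(p_t-p_r)\ge-2\eta N^4{\cal R}. \label{mono}
\end{equation}
At Newtonian order $D=GM_B/r^3$, where $M_B$ is the baryonic mass. Hence, at this order and in the limit $\ell/r\to0$,
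\begin{equation}
\frac{1}{r^2}\left(v_{tg}^2-\frac{GM_B}{r}\right)\quad\mbox{is nondecreasing in } r .
\end{equation}
A positive Weyl contribution to $v_{tg}^2$ must grow at least as fast as $r^2$, as it does in rigid rotation. In particular, suppose that $v_{tg}$ takes the same value at radii $r_1$ and $\gamma r_1$ outside the baryons, with $\gamma>1$. In the same approximation,
\begin{equation}
\frac{r_1v_{tg}^2}{GM_B}\le1+\frac1{\gamma(\gamma+1)} . \label{disc}
\end{equation}
For a curve that is flat over a factor of two in radius, the dynamical mass at the inner radius exceeds the baryonic mass by at most one sixth. The observed discrepancies are factors of several \cite{BT}.

\section{Discussion and final remarks}

The function left free by the equations on the brane is not free once the bulk has to be regular. The restriction concerns the dark pressure, and it holds with arbitrary bulk horizons. The proof uses no expansion about AdS far from the brane and no analytic continuation of the brane data. A small change of a fitted rotation curve therefore cannot remove the obstruction, as long as the hypotheses of Theorem 2 still hold.

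The estimates are sharp in the following sense. The Schwarzschild--AdS metric of positive mass has $w>0$ and $D\equiv0$. Thus $D\ge0$ cannot be strengthened to $D\ge{\rm const}\cdot w$ with a positive constant, and by Eq.~(\ref{nor}) a vacuum brane in such a bulk has $P=0$. Some remainder in (\ref{P}) is also to be expected. The linearized field of a point mass \cite{GT} has $p_r-p_t=5GM_B\ell^2/r^5$ at large $r$, which is positive but smaller than the curvature by a factor of order $\ell^2/r^2$.

The threshold $V_\infty=1/2$ is the value for the self-similar sphere of isotropic radiation \cite{MZ}. We have not shown that this limiting brane has a regular bulk. Its appearance agrees with the holographic picture \cite{Gub}, in which dark radiation is a conformal plasma. One expects such a plasma, in equilibrium, to have nearly uniform pressure across a weak potential well. This picture is not used in the proofs.

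The results have definite limits. The number $\delta$ in Theorem 2 comes from a compactness argument and is not explicit. The Corollary is exact for every $\ell$, whereas (\ref{disc}) is a statement about the limit $\ell/r\to0$ at fixed bounds in (R2). For $\ell$ below $0.1$ mm and galactic radii, $\ell/r$ is below about $10^{-24}$. We have assumed a smooth spherical galaxy without a horizon on the brane, and a bulk that shares its symmetries. Time-dependent bulks, a second brane, induced gravity \cite{VS} and bulk matter \cite{FMQ} are not covered. An explanation of the rotation curves by the Weyl fluid must abandon at least one of our assumptions.

\section*{Appendix}

Here we prove (\ref{key}). We work on the set $F\ge F_0$, where $n\equiv-D>0$ and $w\ge0$. Primes now denote $d/dw$. Put
\[
X=\nabla w,\qquad c=\frac{n\Psi'}{\Psi},\qquad \vartheta=\frac{w\Psi'}{\Psi}\in[0,1],\qquad \tau=1-\vartheta .
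\]
We shall use $cw=\vartheta n$, $j(1+\kappa)=\kappa$ and $jw\le\kappa$. The last relation follows from $b^2\ge0$.

Since $A\cdot B=1+w+n>0$, we can identify the tangent plane with $\mathbb C$ so that
\[
B=b>0,\qquad A=b(u_1+iu_2),\qquad X=-2b\xi,\qquad \xi=\xi_1+i\xi_2 .
\]
Then $b^2u_1=1+w+n$ and $b^2(u_1-1+j)=(2-j)w+n>0$. The tensor $\sigma$ acts by complex conjugation followed by multiplication by a number of modulus $s$. By Eq.~(\ref{dw}) this number is $\xi-w+n/2$.

\emph{Reduction to an algebraic inequality.} Suppose first that $\nabla F=0$, that is, $\nabla D=-cX-jnB$. Equation (\ref{dD}) becomes
\begin{equation}
\xi\,(u_1+2c-iu_2)=(2w+n)u_1+(3+j)n+2inu_2 . \label{xi}
\end{equation}
From $n=F\chi\Psi$ we find $-n\Delta F/F=T$, where
\[
T=\Delta D+c\Delta w+2cj\,B\cdot X+n\frac{\Delta\chi}{\chi}+n\frac{\Psi''}{\Psi}|X|^2,\qquad
\frac{\Delta\chi}{\chi}=j(4+\kappa)+j(3j-2)b^2 .
\]
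Substituting Eqs.~(\ref{lapw}) and (\ref{lapD}) gives
\begin{eqnarray}
T&=&-4c\left\{\left[(2-j)w+n\right]\xi_1+b^2u_2\xi_2\right\}+4(1-c)\left[|\xi|^2-(2w-n)\xi_1\right]\nonumber\\
&&-8cw^2-4cn^2+8\tau n-4nb^2|\xi|^2\frac{|\Psi''|}{\Psi}+nJ, \label{T}
\end{eqnarray}
where
\[
J=2j-4\kappa+j(4-3j)w+2jn\le j(2-3\kappa)+2jn\le\tfrac13+2n .
\]

At a general point we define $T$ by Eqs.~(\ref{xi}) and (\ref{T}). The true value of $\xi$ differs from the solution of Eq.~(\ref{xi}) by a term of modulus $n|\nabla\ln F|/|A+2cB|$. For fixed $\epsilon$, the condition $F\ge F_0$ and (\ref{axis}) bound $\chi$, $n$ and $c$ above and away from zero. Hence $b$ is bounded, and $|A+2cB|\ge1/b+2cb\ge2\sqrt{2c}$. Only $A$ can be unbounded. It occurs in the term $2nA\cdot\nabla\ln F$, which we keep, and in $2cA\cdot X$, where the error is controlled because $|A|/|A+2cB|$ is bounded. Therefore, for $|\nabla F|\le1$,
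\[
\frac{(\Delta+2A\cdot\nabla)F}{F}=-\frac Tn+O(|\nabla F|).
\]
It remains to choose $\zeta$ so that $\limsup T/n<0$ along every sequence of points with $F\ge F_0$ and $\epsilon\to0$. Then (\ref{key}) holds for some $\epsilon$.

Define
\[
z=\frac{(u_1+2c)^2}{(u_1+2c)^2+u_2^2}\in(0,1],\qquad
m=\frac{u_1-1+j+4\tau}{u_1+2c}\ge0,\qquad
\xi_0=\frac{(2w+n)u_1+(3+j)n}{u_1+2c}=2w+nm .
\]
Equation (\ref{xi}) gives
\[
\xi_1=z\xi_0-2n(1-z),\qquad |\xi|^2=z\xi_0^2+4n^2(1-z),\qquad
u_2\xi_2=(1-z)\left[(2w+3n)u_1+(3+j+4c)n\right].
\]
Hence $T=zT_1+(1-z)T_0$, with
\begin{eqnarray}
T_1/n&=&4\xi_0\left[(1-c)m+1-2c-(2-j)\vartheta\right]-8\vartheta w-4cn+8\tau-4b^2\xi_0^2|\Psi''|/\Psi+J, \label{T1}\\
T_0/n&\le&-8\vartheta+8\tau+16\tau w+(8\tau-12\vartheta)n-12c+J. \label{T0}
\end{eqnarray}
In (\ref{T0}) only negative terms have been dropped. After passing to a subsequence, there are three cases.

\emph{(i) $w$ is bounded away from zero.} Then $\kappa$ is bounded, by (\ref{axis}) and $F\ge F_0$. With an error $o(1)$ we may put $\epsilon=0$, so that
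\[
\vartheta\ge\tfrac35,\qquad w^2|\Psi''|/\Psi=\tfrac35\tau,\qquad \tau\le\zeta w^{-2/5}.
\]
Since $w$ is bounded, we can fix $\zeta$ so that $\tau w\le1/125$ everywhere, and $\tau\le1/125$ for $w\ge1/100$. Then (\ref{T0}) gives $T_0/n\le-\frac85+\frac{16}{125}+\frac13<-1$.

The square bracket in Eq.~(\ref{T1}) is at most $j-2c+2\tau+4\tau/(u_1+2c)$. We also have
\[
2w\le\xi_0\le2w+n+\tfrac{10}3\tau w\le n+\tfrac{10}3w,\qquad
\frac{\xi_0}{u_1+2c}\le\tfrac{10}3w(1+\kappa)+\tfrac56w,\qquad b^2\ge1-w .
\]
Inserting these bounds gives
\[
T_1/n\le\left[-8w+(12-3j)jw+2j-4\kappa\right]+(6j+8\tau-16\vartheta)n-\tfrac85\tau+125\tau w(1+\kappa).
\]
The coefficient of $n$ is negative. Using $j=\kappa(1-j)$ and $jw\le\kappa$, we see that the square bracket is at most $-8w+(11-5j)jw-\kappa\le-2w-\kappa$. By the choice of $\zeta$, the last term is at most $\frac85\tau+w+\kappa$. Thus $T_1/n\le-w$.

\emph{(ii) $w\to0$ and $\kappa\to\infty$.} Then $n\to0$ by (\ref{axis}). Since $n/c\le\frac53(w+\epsilon)$, we have $\xi_0\le n+6(w+\epsilon)\to0$. Also $m\le1+4b^2$, so the first term of Eq.~(\ref{T1}) is at most $o(\kappa)$. Since $J=-4\kappa+O(1)$, both $T_0/n$ and $T_1/n$ tend to $-\infty$.

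\emph{(iii) $w\to0$ and $\kappa$ is bounded.} Now $c=F\chi\Psi'\to\infty$, so $T_0/n\to-\infty$. In Eq.~(\ref{T1}) the first term is eventually nonpositive, and $J-4cn\le1/3$. Since $u_1$ is bounded and $u_1+j\ge1$, we have $c\xi_0/n\ge4c/(u_1+2c)\to2$. Moreover $\Psi|\Psi''|/\Psi'^2\to2/3$. Hence
\[
4b^2\xi_0^2\frac{|\Psi''|}{\Psi}=4b^2\left(\frac{c\xi_0}{n}\right)^2\frac{\Psi|\Psi''|}{\Psi'^2}\ge\frac{32}3-o(1),
\]
and $\limsup T_1/n\le8+\frac13-\frac{32}3<0$. This completes the proof of (\ref{key}).

\end{document}
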